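\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{shh}{Stable Homotopy Hypothesis in dimension 2}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{convention}[thm]{Convention}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sSet}{\mathrm{sSet}}
\newcommand{\Pic}{\mathrm{PicPGM}}
\newcommand{\Alg}{\mathrm{Alg}_0^2}
\newcommand{\Sp}{\mathrm{Sp}_0^2}
\newcommand{\Ps}{\mathrm{Ps}}
\newcommand{\id}{\mathrm{id}}
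\newcommand{\cateq}{\textit{cat.\,eq}}
\newcommand{\steq}{\textit{st.\,eq}}
\newcommand{\weq}{\textit{w.\,eq}}
\newcommand{\epz}{\varepsilon}

\title{A short proof of the 2-dimensional stable homotopy hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gurski, Johnson, and Osorno that Picard 2-categories model stable 2-types, by writing down an inverse to the nerve.
\end{abstract}

\maketitle

\section{Introduction}

According to Grothendieck's Homotopy Hypothesis, weak $n$-groupoids should be algebraic models for spaces with no homotopy above dimension $n$. Symmetric monoidal categories give rise to spectra \cite{Seg74,May74}, so one expects a stable counterpart. There the spaces become stable $n$-types, which are spectra whose homotopy lies in degrees $0,\dots,n$, and the $n$-groupoids acquire a symmetric monoidal structure under which every object is invertible. An account of the case $n=1$ is in \cite{JO12}. Gurski, Johnson, and Osorno \cite{GJO19} settled the case $n=2$ in the following form.

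\begin{shh}
Strict Picard 2-categories, relative to the biequivalences, have the same homotopy theory as stable 2-types, relative to the stable equivalences.
\end{shh}

This paper gives a new proof of that result, which appears below as Theorem~\ref{thm:main}. The nerve of a strict Picard 2-category is a grouplike algebra over the Barratt--Eccles operad, and such algebras model connective spectra. The problem is to go back. The left adjoint of the nerve turns an algebra $X$ into a Gray-monoid with a symmetry, but the equations required of the symmetry hold only up to 2-cells. We would like to declare these 2-cells to be identities, and the danger is that doing so kills part of $\pi_2X$.

Our observation is that each of the equations involves permutations together with \emph{at most one} other 1-cell. Suppose we take words in the vertices of $X$ as objects and adjoin edges freely. Then all the 2-cells in question live in a simplicial set made of classifying spaces of finite groups, joined by cylinders along injective homomorphisms. Such a space has no $\pi_2$, so the 2-cells can be collapsed at no cost. The result is a strict Picard 2-category $\Pi X$, and $\Pi$ is inverse to the nerve.

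\subsection{Comparison with earlier work}

The proof in \cite{GJO19} starts from the equivalence between permutative Gray-monoids and connective spectra \cite{GJO17}. It group-completes a classifying space, makes the fundamental 2-groupoid into a weak symmetric monoidal bicategory, and then applies the quasistrictification theorem of Schommer-Pries \cite{SP11}. That theorem rests in turn on the coherence theorem of Gurski and Osorno \cite{GO13}.

We use none of these three theorems, and we need neither group-completion nor the definition of a symmetric monoidal bicategory. What we quote is standard: basic properties of the nerve and the Gray tensor product, coherence for permutative 1-categories, the recognition principle for infinite loop spaces, a universal property of commutative monoids from \cite{GGN15}, and the asphericity of graphs of groups. None of these concerns symmetric monoidal 2-categories.

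Several of our steps have precedents. The action of the Barratt--Eccles operad on a permutative Gray-monoid is from \cite[Section~4]{GJO19}; we construct it afresh. Using a left adjoint of the nerve to model 2-types goes back to Moerdijk and Svensson \cite{MS93}. Lemma~\ref{lem:chi} is a simplicial form of Gurski's theorem that strictification is lax monoidal \cite{Gur13b}, and our handling of the Gray tensor product follows Bourke and Gurski \cite{BG17}. Replacing objects by words is Isbell's device \cite{Isb69}. Passing to a free model and collapsing its coherence cells is the strategy of \cite{SP11}, and topological proofs of coherence appear in \cite{GO13}. What we add is the aspherical complex of Section~\ref{sec:Y}, which lets this strategy be applied directly to an $E_\infty$ space.

Two later papers prove related results. Moser, Ozornova, Paoli, Sarazola, and Verdugo \cite{MOPSV22} treat every $n$, but their Picard $n$-categories are $\Gamma$-objects in Tamsamani $n$-groupoids rather than Gray-monoids. Stenzel \cite{Ste26} uses the geometry of the little cubes operads to match symmetric monoidal bicategories with $E_\infty$-algebras in bicategories. His main theorem is stated as a bijection on equivalence classes of objects and of morphisms.

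\subsection{Outline}

Sections~\ref{sec:background} and \ref{sec:algebra} collect background from homotopy theory and from 2-category theory. In Section~\ref{sec:N} we make the nerve of a permutative Gray-monoid into an $E_\infty$-algebra. Section~\ref{sec:Pi} contains the main construction, the functor $\Pi$. In Section~\ref{sec:main} we show that the two are inverse.

\section{Homotopical background}\label{sec:background}

In this section we fix notation and state the results from homotopy theory that we will quote.

\subsection{The nerve and its left adjoint}

\begin{convention}
Throughout, a \emph{2-category} is a small strict 2-category in which every 2-cell is invertible, and 2-functors are strict. We view a category as a 2-category with only identity 2-cells, and write $uA\subseteq A$ for the underlying category of $A$. A 2-functor is \emph{locally fully faithful} if it is fully faithful on each hom-groupoid. It is a \emph{biequivalence} if it is an equivalence on each hom-groupoid and is surjective on objects up to equivalence.
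\end{convention}

\begin{notn}
We write $NA$ for the Duskin nerve of $A$ \cite{Dus02}. Its vertices and edges are the objects and 1-cells of $A$, and its 2-simplices are triangles filled by a 2-cell. It coincides with the homotopy coherent nerve of $A$. Its left adjoint $h$ is therefore obtained from the rigidification functor $\mathfrak{C}$ of \cite[Section~1.1.5]{Lur09} by replacing each mapping space with its fundamental groupoid. The category $u(hK)$ is freely generated by the edges of $K$, with degenerate edges as identities. In particular $h\Delta^1$ is the arrow category $[1]$.
\end{notn}

The following facts result from applying fundamental groupoids to the standard properties of $\mathfrak{C}$. See \cite[Theorems~2.2.0.1 and 2.2.5.1, Corollary~2.2.5.6]{Lur09} or \cite{DS11a,DS11b}.

\begin{thm}\label{thm:nerve}\leavevmode
\begin{enumerate}
\item\label{it:product} The canonical 2-functor $h(K\times L)\to hK\times hL$ is a biequivalence.
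\item\label{it:counit} The counit $\epz\colon hNA\to A$ is a biequivalence.
\item\label{it:N} If every 1-cell of $A$ is an equivalence, then $NA$ is a Kan complex with no homotopy above dimension 2. The nerve takes biequivalences between such 2-categories to weak equivalences.
\item\label{it:Kan} Let $K$ be a Kan complex. Every 1-cell of $hK$ is an equivalence and is isomorphic to a single edge. The groupoid $hK(x,y)$ is naturally equivalent to the fundamental groupoid of the space of paths from $x$ to $y$. The unit $K\to NhK$ is an isomorphism on $\pi_0$, $\pi_1$, and $\pi_2$.
\end{enumerate}
\end{thm}

The next lemma will spare us all calculations with pasting diagrams.

\begin{lem}[Lifting]\label{lem:lift}
Let $p\colon D\to D'$ be a locally fully faithful 2-functor.
\begin{enumerate}
\item Given a 2-functor $C\to D'$, every lift $uC\to uD$ of its underlying functor extends uniquely to a lift $C\to D$.
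\item Given a simplicial map $K\to ND'$, every lift to $ND$ on the 1-skeleton of $K$ extends uniquely to a lift on $K$.
\end{enumerate}
\end{lem}

\begin{proof}
A 2-cell has exactly one lift once its source and target have been lifted, and this uniqueness forces the lifts to respect composition. This proves (i). For (ii), take $C=hK$.
\end{proof}

\subsection{\texorpdfstring{$E_\infty$}{E-infinity}-algebras and stable 2-types}

\begin{notn}
The \emph{homotopy theory} of a category $\mathcal{C}$ with weak equivalences $\mathcal{W}$ is the $\infty$-category obtained by universally inverting $\mathcal{W}$. We denote it by $(\mathcal{C},\mathcal{W})$. It is the $\infty$-category presented by the Rezk nerve \cite{MG19}, so this agrees with the usage of \cite{GJO19}. We write $\cS$ for the homotopy theory of simplicial sets, and $\Sp$ for the category of spectra with $\pi_i=0$ unless $0\le i\le 2$.
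\end{notn}

\begin{defn}
Let $\cO(n)$ be the groupoid whose objects are the linear orders on $\{1,\dots,n\}$, with exactly one morphism from any object to any other. These groupoids form an operad, in which $\gamma(\sigma;\sigma_1,\dots,\sigma_n)$ arranges $n$ blocks in the order $\sigma$ and orders the $i$th block by $\sigma_i$. The \emph{Barratt--Eccles operad} is the simplicial operad $\cE=N\cO$.

We write $\mu_n\colon\cE(n)\times X^n\to X$ for the structure maps of an $\cE$-algebra $X$. The standard order $\iota\in\cO(2)$ makes $X$ a simplicial monoid, with product $m=\mu_2(\iota;-,-)$. We write $b\colon\Delta^1\to\cE(2)$ for the edge from $\iota$ to the opposite order.
\end{defn}

\begin{notn}
Let $\Alg$ be the category of $\cE$-algebras $X$ such that $X$ is a Kan complex, $\pi_0X$ is a group, and $X$ has no homotopy above dimension 2.
\end{notn}

\begin{thm}[Recognition principle {\cite{May72,May74}, \cite[Section~9]{May09}}]\label{thm:recognition}
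There is an equivalence $(\Alg,\weq)\simeq(\Sp,\steq)$ under which the forgetful functor to $\cS$ corresponds to $\Omega^\infty$.
\end{thm}

The references compare grouplike algebras over a topological $E_\infty$ operad, such as $|\cE|$, with connective spectra. Realization and the singular complex preserve finite products, so they carry this comparison over to $\cE$-algebras in Kan complexes. Theorem~\ref{thm:recognition} is its restriction to 2-types.

\begin{lem}\label{lem:rigid}
Let $\Phi$ be an endofunctor of the $\infty$-category $\cD=(\Sp,\steq)$. If the functors $\Omega^\infty\Phi$ and $\Omega^\infty$ from $\cD$ to $\cS$ are equivalent, then $\Phi$ is equivalent to the identity.
\end{lem}

\begin{proof}
The functor $\Omega^\infty\colon\cD\to\cS$ preserves finite products and reflects equivalences, so the hypothesis implies that $\Phi$ preserves finite products. By \cite{Seg74}, $\Omega^\infty$ lifts to a fully faithful functor $J$ from $\cD$ to the $\infty$-category $\mathrm{CMon}(\cS)$ of special $\Gamma$-spaces. Finite sums and products agree in $\cD$. For any $\infty$-category with this property, \cite[Corollary~2.5]{GGN15} says that the forgetful functor
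\[
\mathrm{Fun}^{\times}(\cD,\mathrm{CMon}(\cS))\longrightarrow\mathrm{Fun}^{\times}(\cD,\cS)
\]
between $\infty$-categories of finite-product-preserving functors is an equivalence. Hence $J\Phi\simeq J$, and so $\Phi\simeq\id$.
\end{proof}

\subsection{Graphs of groups}

A graph of aspherical complexes whose attaching maps are injective on fundamental groups is again aspherical. In terms of groupoids, this classical fact reads as follows.

\begin{thm}[{\cite[Theorem~1B.11]{Hat02}}]\label{thm:graph}
Let $s,t\colon H\to P$ be faithful functors between groupoids. Form $Y$ by attaching the two ends of $NH\times\Delta^1$ to $NP$ along $Ns$ and $Nt$. Then $\pi_i(Y,y)=0$ for all $i\ge2$ and all vertices $y$.
\end{thm}

\section{Semi-strict algebra in dimension 2}\label{sec:algebra}

In this section we recall the Gray tensor product and the definition of a strict Picard 2-category. We also determine how much of that structure is present on $hX$ for an $\cE$-algebra $X$.

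\subsection{Background on the Gray tensor product}

\begin{thm}[{\cite[Chapter~3]{Gur13a}, \cite{BG17}}]\label{thm:gray}
The Gray tensor product $\otimes$ is a symmetric monoidal structure on 2-categories, with the terminal 2-category as unit, and it has the following properties.
\begin{enumerate}
\item\label{it:closed} It is closed. The internal hom $\Ps(B,C)$ consists of 2-functors, pseudonatural transformations, and modifications.
\item\label{it:funny} The objects of $A\otimes B$ are pairs $x\otimes y$. Its underlying category is generated by 1-cells $f\otimes y$ and $x\otimes g$, subject only to functoriality in each variable separately.
\item\label{it:cells} Its 2-cells are generated by those of the forms $\alpha\otimes y$ and $x\otimes\alpha$, together with invertible \emph{interchangers}
\[
\Sigma_{f,g}\colon(f\otimes y')(x\otimes g)\Rightarrow(x'\otimes g)(f\otimes y)
\]
for $f\colon x\to x'$ and $g\colon y\to y'$. In each variable, $\Sigma$ takes identities to identities and composites to pastings.
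\item\label{it:q} The projections define a natural 2-functor $q\colon A\otimes B\to A\times B$, compatible with associativity and symmetry, which is bijective on objects and locally fully faithful.
\end{enumerate}
\end{thm}

We write $\tau$ for the symmetry of $\otimes$. By (\ref{it:closed}), a pseudonatural transformation between 2-functors $A\to C$ is the same as a 2-functor $[1]\otimes A\to C$. Its naturality 2-cells are the images of the interchangers. It is 2-natural when these are identities, a condition that can be checked on generating 1-cells of $A$.

\begin{lem}\label{lem:chi}
There are 2-functors $\chi\colon hK\otimes hL\to h(K\times L)$, given on edges by $f\otimes y\mapsto(f,y)$ and $x\otimes g\mapsto(x,g)$, which make $h$ lax symmetric monoidal.
\end{lem}

\begin{proof}
The formulas define a functor on underlying categories that lifts $q$ along $h(K\times L)\to hK\times hL$. By Theorem~\ref{thm:nerve}(\ref{it:product}) and Lemma~\ref{lem:lift}, it extends to a 2-functor lifting $q$. Naturality, associativity, unitality, and symmetry each compare two 2-functors into some $h(K_1\times\dots\times K_n)$. In each case the two agree on generating 1-cells and agree after projection to $hK_1\times\dots\times hK_n$. They are therefore equal by Lemma~\ref{lem:lift}.
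\end{proof}

\subsection{Permutative Gray-monoids and Picard objects}

A \emph{Gray-monoid} $(A,\oplus,e)$ is a monoid for $\otimes$. We also write $\Sigma_{f,g}$ for the image of an interchanger under $\oplus$. Call a 1-cell $f$ of $A$ \emph{central} if $\Sigma_{f,g}$ and $\Sigma_{g,f}$ are identities for every 1-cell $g$.

\begin{defn}\label{defn:pgm}
A \emph{permutative Gray-monoid} is a Gray-monoid $A$ with a 2-natural transformation $\beta\colon\oplus\Rightarrow\oplus\tau$ such that, for all objects $x$, $y$, $z$,
\begin{itemize}
\item[(P1)] $\beta_{y,x}\beta_{x,y}=\id_{x\oplus y}$;
\item[(P2)] $\beta_{x,y\oplus z}=(y\oplus\beta_{x,z})(\beta_{x,y}\oplus z)$;
\item[(P3)] $\beta_{x,y}$ is central.
\end{itemize}
A \emph{strict functor} is a map of Gray-monoids that preserves the 1-cells $\beta_{x,y}$.
\end{defn}

\begin{rmk}
In \cite{GJO17,GJO19}, (P2) and (P3) are combined into one equation between transformations of 2-functors $A^{\otimes3}\to A$. On components that equation is (P2). On naturality 2-cells it is automatic in $x$. In $y$ and $z$ it says that $\Sigma_{g,\beta_{x,z}}$ and $\Sigma_{\beta_{x,y},g}$, whiskered by isomorphisms, are identities, which is (P3). Compare axiom QS3 of \cite[Definition~3.9]{GJO17}.
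\end{rmk}

\begin{defn}
A \emph{strict Picard 2-category} is a permutative Gray-monoid in which every 1-cell is an equivalence and the equivalence classes of objects form a group under $\oplus$. These and the strict functors form the category $\Pic$. We write $\cateq$ for the class of strict functors that are biequivalences.
\end{defn}

\begin{example}\label{ex:hX}
Let $X$ be an $\cE$-algebra. By Lemma~\ref{lem:chi}, $hX$ is a Gray-monoid with $\oplus=h(m)\chi$. The composite
\[
[1]\otimes hX\otimes hX\xrightarrow{\ \chi\ }h(\Delta^1\times X\times X)\xrightarrow{\ h\mu_2(b;-,-)\ }hX
\]
is a pseudonatural transformation $\beta\colon\oplus\Rightarrow\oplus\tau$. In general it is not 2-natural, and (P1)--(P3) fail.
\end{example}

\section{Operad actions from permutative Gray-monoids}\label{sec:N}

In this section we fix a permutative Gray-monoid $A$ and construct an action of $\cE$ on $NA$. We first let $\cO$ act on the Gray tensor powers of $A$, and then pass to cartesian powers with the lifting lemma.

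Associativity of $\oplus$ gives the identities
\[
\Sigma_{x\oplus f,g}=x\oplus\Sigma_{f,g},\qquad
\Sigma_{f\oplus x,g}=\Sigma_{f,x\oplus g},\qquad
\Sigma_{f,g\oplus x}=\Sigma_{f,g}\oplus x.
\]
So the central 1-cells form a subcategory $ZA$ of $uA$ that is closed under adding an object on either side. Interchange holds strictly in $ZA$, and by (P1)--(P3) it is an ordinary permutative category. Hence $\cO$ acts on $ZA$ \cite[Section~4]{May74}. The order $\sigma$ acts by adding in that order, and morphisms of $\cO(n)$ act by the canonical permutation isomorphisms.

Addition in the order $\sigma$ is a 2-functor $\oplus_\sigma\colon A^{\otimes n}\to A$. The permutation isomorphisms form a 2-natural transformation $\oplus_\sigma\Rightarrow\oplus_{\sigma'}$. To see this, it is enough to consider an adjacent transposition, where they form the pseudonatural transformation $\id\oplus\beta\oplus\id$. Its naturality 2-cells are identities in the two transposed variables because $\beta$ is 2-natural, and in the other variables by (P3). We thus have 2-functors
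\[
\Theta_n\colon\cO(n)\times A^{\otimes n}\to A,
\]
invariant under relabeling of $\{1,\dots,n\}$, with $\Theta_0=e$ and $\Theta_1=\id$.

\begin{notn}
Given $k=k_1+\dots+k_n$, put $T_i=\cO(k_i)\times A^{\otimes k_i}$, and let
\[
\gamma'\colon\cO(n)\times(T_1\otimes\dots\otimes T_n)\to\cO(k)\times A^{\otimes k}
\]
be the following 2-functor. Its first component projects to $\cO(n)\times\prod_i\cO(k_i)$ and applies $\gamma$. Its second component is the tensor product of the projections $T_i\to A^{\otimes k_i}$.
\end{notn}

\begin{lem}\label{lem:Theta}
We have $\Theta_n\circ(\id\times\bigotimes_i\Theta_{k_i})=\Theta_k\circ\gamma'$.
\end{lem}

\begin{proof}
We check this on generating cells. With all the orders held fixed, the two sides agree on $A^{\otimes k}$ because $\oplus$ is associative and unital. They agree on morphisms of $\cO(n)$ and of $\cO(k_i)$ because $ZA$ is an $\cO$-algebra. The remaining generators are the interchangers in which one argument is a morphism of some $\cO(k_i)$. The left side sends these to identities because permutation isomorphisms are central, and the right side does so because $\gamma'$ does.
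\end{proof}

\begin{defn}
Let $B_1,\dots,B_n$ be 2-categories and let $f=(f_1,\dots,f_n)$ be a 1-cell of $\prod_iB_i$. For an order $\sigma$, let $f^\sigma$ be the 1-cell of $\bigotimes_iB_i$ that applies the $f_i$ one at a time, in the order $\sigma$. By Theorem~\ref{thm:gray}(\ref{it:q}) and Lemma~\ref{lem:lift}, the map $N(\id\times q)$ has a unique section
\[
c\colon\cE(n)\times\textstyle\prod_iNB_i\longrightarrow N\bigl(\cO(n)\times\bigotimes_iB_i\bigr)
\]
that sends each edge $(\sigma\to\sigma',f)$ to $(\sigma\to\sigma',f^\sigma)$. By uniqueness, $c$ is natural in the $B_i$ and commutes with relabeling of $\{1,\dots,n\}$.
\end{defn}

\begin{prop}\label{prop:N}
The maps $\mu_n=N\Theta_n\circ c$ make $NA$ an $\cE$-algebra, naturally with respect to strict functors. This defines a functor $N\colon\Pic\to\Alg$ that takes biequivalences to weak equivalences.
\end{prop}

\begin{proof}
Equivariance, the unit axiom, and naturality follow from the corresponding properties of $\Theta_n$ and $c$. For associativity, naturality of $c$ and Lemma~\ref{lem:Theta} give
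\[
\mu_n\circ(\id\times\textstyle\prod_i\mu_{k_i})
=N\Theta_k\circ N\gamma'\circ c\circ(\id\times\prod_ic).
\]
So, suppressing the shuffle of factors, we need
\[
N\gamma'\circ c\circ(\id\times\textstyle\prod_ic)=c\circ(\gamma\times\id).
\]
Both sides lift $\gamma\times\id$ along $N(\cO(k)\times A^{\otimes k})\to N(\cO(k)\times A^k)$. On an edge whose source has orders $(\sigma;\sigma_1,\dots,\sigma_n)$, both apply the $k$ given 1-cells of $A$ in the order $\gamma(\sigma;\sigma_1,\dots,\sigma_n)$. They are therefore equal by Lemma~\ref{lem:lift}.

If $A$ is Picard, then $\pi_0NA$ is its group of equivalence classes of objects. The remaining claims follow from Theorem~\ref{thm:nerve}(\ref{it:N}).
\end{proof}

We record three properties of this action for use in Section~\ref{sec:main}.

\begin{lem}\label{lem:action}\leavevmode
\begin{enumerate}
\item\label{it:beta} For objects $x$ and $y$, the edge $\mu_2(b;x,y)$ of $NA$ is $\beta_{x,y}$.
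\item\label{it:strict} Fix objects of $A$ in all but one of the $n$ variables of $\mu_n$. The resulting map $\cE(n)\times NA\to NA$ carries $\cE(n)\times N(uA)$ into $N(uA)$.
\item\label{it:monoid} The counit $\epz\colon hNA\to A$ is a map of Gray-monoids.
\end{enumerate}
\end{lem}

\begin{proof}
Part (\ref{it:beta}) holds by definition. For (\ref{it:strict}), the fixed objects determine a 2-functor $\cO(n)\times A\to\cO(n)\times A^{\otimes n}$. By Lemma~\ref{lem:lift}, its nerve is the corresponding restriction of $c$. The map in question is therefore the nerve of a 2-functor, and 2-functors preserve underlying categories.

For (\ref{it:monoid}), the unit object is clearly preserved. We have $m=N(\oplus)\circ c_\iota$, where $c_\iota$ is the restriction of $c$ to the vertex $\iota$. By naturality of $\epz$, it suffices to show that the composite
\[
hNA\otimes hNA\xrightarrow{\ \chi\ }h(NA\times NA)\xrightarrow{\ hc_\iota\ }hN(A\otimes A)\xrightarrow{\ \epz\ }A\otimes A
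\]
equals $\epz\otimes\epz$. The two agree on generating 1-cells, and both become $(\epz\times\epz)q$ after composing with $q$. Lemma~\ref{lem:lift} applies once more.
\end{proof}

\section{Permutative Gray-monoids from operad actions}\label{sec:Pi}

In this section we fix $X$ in $\Alg$ and replace $hX$ by a strict Picard 2-category $\Pi X$. We build a simplicial set containing all the 2-cells that must become identities, and then we collapse them.

\subsection{An aspherical complex of 1-cells}\label{sec:Y}

\begin{notn}
Let $V$ be the set of vertices of $X$, and let $P$ be the free permutative category on $V$. Its objects are words in $V$, and its morphisms are the permutations carrying one word to another. The nerve $NP=\coprod_n\cE(n)\times_{\Sigma_n}V^n$ is the free $\cE$-algebra on $V$. The canonical map $NP\to X$ sends a word $w$ to its product $\overline{w}$. Let $G$ be the set of triples $(w,f,w')$ in which $w$ and $w'$ are words and $f$ is an edge of $X$ from $\overline{w}$ to $\overline{w'}$.
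\end{notn}

\begin{defn}
Let $F$ be the $\cE$-algebra obtained from $NP$ by freely adjoining an edge from $w$ to $w'$ for each $(w,f,w')\in G$. Sending this edge to $f$ defines a map of $\cE$-algebras $\phi\colon F\to X$.

Colimits of $\cE$-algebras are formed separately in each simplicial degree. So if $J_k$ is the set of $k$-simplices of $\Delta^1$ that do not lie in $\partial\Delta^1$, then
\[
F_k=\coprod_{n\ge0}\cE(n)_k\times_{\Sigma_n}\bigl(V\amalg(G\times J_k)\bigr)^n.
\]
The \emph{weight} of a simplex is the number of its entries that lie in $G\times J_k$. The operations $\mu_n$ add weights, and faces and degeneracies never increase weight. We let $Y\subseteq F$ be the simplicial subset of simplices of weight at most 1.
\end{defn}

The simplices of weight 0 form $NP$, and they include all the vertices. By additivity of weight, $\mu_2$ restricts to maps
\begin{equation}\label{eq:module}
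\cE(2)\times NP\times Y\to Y\qquad\text{and}\qquad\cE(2)\times Y\times NP\to Y.
\end{equation}

\begin{prop}\label{prop:aspherical}
Any two 2-cells of $hY$ with the same source and target have the same image under $h\phi\colon hY\to hX$.
\end{prop}

\begin{proof}
Let $H$ be the groupoid of words in $V\amalg G$ with exactly one letter from $G$, with permutations as morphisms. Define $s,t\colon H\to P$ by replacing that letter $(w,f,w')$ with the word $w$, respectively $w'$. A morphism of $H$ is determined by its effect on the letters from $V$, and the substitution leaves that effect unchanged. Hence $s$ and $t$ are faithful.

The action of $\cE$ on $F$ gives a map $NH\times\Delta^1\to Y$ that restricts to $Ns$ and $Nt$ at the two ends. By the formula for $F_k$, it maps $(NH)_k\times J_k$ bijectively onto the $k$-simplices of weight 1. So $Y$ is obtained from $NP$ by attaching the cylinder $NH\times\Delta^1$, and Theorem~\ref{thm:graph} shows that $\pi_2Y$ vanishes at every basepoint.

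Choose an anodyne map from $Y$ to a Kan complex $Y'$. Since $X$ is a Kan complex, $\phi|_Y$ extends over $Y'$. The components of the path spaces of $Y'$ are simply connected, so parallel 2-cells of $hY'$ are equal by Theorem~\ref{thm:nerve}(\ref{it:Kan}). The claim follows because $h\phi$ factors through $hY'$.
\end{proof}

\subsection{Collapsing the thin 2-cells}

\begin{defn}
Let $R=RX$ be the 2-category with the objects and 1-cells of $hY$, in which a 2-cell $f\Rightarrow g$ is a 2-cell $h\phi(f)\Rightarrow h\phi(g)$ of $hX$. Then $h\phi$ factors as
\[
hY\longrightarrow R\xrightarrow{\ p\ }hX,
\]
where the first 2-functor is the identity on underlying categories and $p$ is locally fully faithful. A 2-cell of $R$ is \emph{thin} if it is the image of a 2-cell of $hY$.
\end{defn}

\begin{lem}\label{lem:R}
The 2-functor $p$ is a biequivalence. The Gray-monoid structure and the pseudonatural transformation $\beta$ of Example~\ref{ex:hX} lift along $p$ to $R$. For each object $x$, the 2-functors $x\oplus-$ and $-\oplus x$ preserve thin 2-cells.
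\end{lem}

\begin{proof}
One-letter words show that $p$ is surjective on objects. Every 1-cell $\overline{w}\to\overline{w'}$ of $hX$ is isomorphic to an edge $f$, and $f$ is the image of the edge $(w,f,w')$ of $Y$. So $p$ is a biequivalence.

By \eqref{eq:module}, multiplication by a word on either side is a simplicial map $Y\to Y$. These maps define $\oplus$ on $u(R\otimes R)$, by Theorem~\ref{thm:gray}(\ref{it:funny}). Together with the edges $\beta_{x,y}=\mu_2(b;x,y)$ of $NP$, they also define $\beta$ on $u([1]\otimes R\otimes R)$. Since $\phi$ is a map of $\cE$-algebras, both functors lie over their counterparts for $hX$, so they extend to 2-functors by Lemma~\ref{lem:lift}. The uniqueness in that lemma shows that $\oplus$ is associative, that the empty word is a unit, and that $\beta$ goes from $\oplus$ to $\oplus\tau$.

Finally, on $hX$ the 2-functor $\overline{x}\oplus-$ is $h$ applied to $m(\overline{x},-)$. This simplicial map is covered by $m(x,-)\colon Y\to Y$, so $x\oplus-$ preserves thin 2-cells. The same argument applies to $-\oplus x$.
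\end{proof}

Thin 2-cells include the identities and are closed under inverses and both compositions. By Proposition~\ref{prop:aspherical}, there is at most one thin 2-cell between any two 1-cells.

\begin{defn}\label{defn:Pi}
Let $\Pi X$ be the following quotient of $R$. It has the same objects. Two 1-cells are identified when a thin 2-cell joins them, and a 2-cell $\alpha$ is identified with each vertical composite $\theta'\alpha\theta$ in which $\theta$ and $\theta'$ are thin. We write $r\colon R\to\Pi X$ for the quotient map.
\end{defn}

By uniqueness of thin 2-cells, each 2-cell $rf\Rightarrow rg$ has exactly one representative $f\Rightarrow g$. The closure properties above then show that both compositions pass to $\Pi X$. Thus $r$ is a 2-functor that is bijective on objects, surjective on 1-cells, and locally fully faithful. In particular it is a biequivalence. By construction it is universal among 2-functors that send thin 2-cells to identities.

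\begin{thm}\label{thm:Pi}
The structure of Lemma~\ref{lem:R} descends along $r$ and makes $\Pi X$ a strict Picard 2-category. This defines a functor $\Pi\colon\Alg\to\Pic$ that takes weak equivalences to biequivalences.
\end{thm}

\begin{proof}
We begin with descent. Suppose that a 2-functor $R\otimes B\to C$ sends $\theta\otimes y$ to an identity for every thin $\theta$ and every object $y$. Its transpose $R\to\Ps(B,C)$ sends $\theta$ to a modification with identity components. The modification axiom forces the source and target of this modification to coincide, so it is an identity. Hence the 2-functor factors uniquely through $\Pi X\otimes B$.

By the last assertion of Lemma~\ref{lem:R}, we can apply this in one variable at a time to $r\circ\oplus$ and $r\circ\beta$. We obtain
\[
\oplus\colon\Pi X\otimes\Pi X\to\Pi X\qquad\text{and}\qquad\beta\colon[1]\otimes\Pi X\otimes\Pi X\to\Pi X.
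\]
Uniqueness of the factorizations shows that $\Pi X$ is a Gray-monoid and that $\beta$ is a pseudonatural transformation $\oplus\Rightarrow\oplus\tau$.

Next we verify Definition~\ref{defn:pgm}. Equations (P1) and (P2) hold in the permutative category $P$. The two sides of each are therefore joined by a 2-simplex of $NP\subseteq Y$, and so they are equal in $\Pi X$.

It is enough to check 2-naturality and (P3) against an edge $f\colon\Delta^1\to Y$, since edges generate the 1-cells. Let $\kappa$ be the 2-cell of $h(\Delta^1\times\Delta^1)$ obtained by applying $\chi$ to the interchanger of $[1]\otimes[1]$. By naturality of $\chi$, each 2-cell of $R$ on the left below is the image of $\kappa$ under $\phi$ composed with the map $\Delta^1\times\Delta^1\to F$ on the right.
\[
\begin{array}{l@{\qquad}l}
\text{the naturality 2-cell of $\beta$ at $f\otimes y$} & (i,j)\mapsto\mu_2\bigl(b(i);f(j),y\bigr)\\[2pt]
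\text{the naturality 2-cell of $\beta$ at $x\otimes f$} & (i,j)\mapsto\mu_2\bigl(b(i);x,f(j)\bigr)\\[2pt]
\Sigma_{\beta_{x,y},f} & (i,j)\mapsto m\bigl(\beta_{x,y}(i),f(j)\bigr)\\[2pt]
\Sigma_{f,\beta_{x,y}} & (i,j)\mapsto m\bigl(f(i),\beta_{x,y}(j)\bigr)
\end{array}
\]
Since $x$, $y$, and $\beta_{x,y}$ lie in $NP$, all four maps land in $Y$ by \eqref{eq:module}. So the four 2-cells are thin, and they become identities in $\Pi X$. Hence $\Pi X$ is a permutative Gray-monoid.

We now have biequivalences of Gray-monoids
\begin{equation}\label{eq:span}
hX\xleftarrow{\ p\ }RX\xrightarrow{\ r\ }\Pi X.
\end{equation}
Every 1-cell of $hX$ is an equivalence, and its equivalence classes of objects form the group $\pi_0X$. The same is then true of $\Pi X$, which is therefore Picard.

A map of $\cE$-algebras induces maps of $V$, $G$, $F$, and $Y$ compatible with $\phi$ and with the operad action. So $\Pi$ is a functor to $\Pic$, and \eqref{eq:span} is natural. By Theorem~\ref{thm:nerve}(\ref{it:Kan}), $h$ takes weak equivalences of Kan complexes to biequivalences, and by \eqref{eq:span} so does $\Pi$.
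\end{proof}

\section{Proof of the main theorem}\label{sec:main}

We can now state and prove the result.

\begin{thm}\label{thm:main}
The functors $N$ and $\Pi$ are inverse equivalences of homotopy theories. Consequently
\[
(\Pic,\cateq)\simeq(\Alg,\weq)\simeq(\Sp,\steq).
\]
\end{thm}

\begin{proof}
Both functors pass to homotopy theories, by Proposition~\ref{prop:N} and Theorem~\ref{thm:Pi}. Proposition~\ref{prop:counit} below gives $\Pi N\simeq\id$. Proposition~\ref{prop:unit} below shows that $N\Pi$ commutes, up to natural equivalence, with the forgetful functor to $\cS$. Theorem~\ref{thm:recognition} supplies the second equivalence in the display and identifies that forgetful functor with $\Omega^\infty$. Lemma~\ref{lem:rigid} then gives $N\Pi\simeq\id$.
\end{proof}

\begin{prop}\label{prop:counit}
For $A$ in $\Pic$ there is a natural strict functor $\Pi NA\to A$, and it is a biequivalence.
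\end{prop}

\begin{proof}
Take $X=NA$ in Section~\ref{sec:Pi}, and consider the natural 2-functor
\[
RNA\xrightarrow{\ p\ }hNA\xrightarrow{\ \epz\ }A.
\]
It is a biequivalence by Lemma~\ref{lem:R} and Theorem~\ref{thm:nerve}(\ref{it:counit}). By Lemma~\ref{lem:action}(\ref{it:monoid}) and (\ref{it:beta}), it is a map of Gray-monoids that preserves the 1-cells $\beta_{x,y}$.

The image under $\phi$ of a simplex of $Y$ is obtained by applying some $\mu_n$ to vertices of $NA$ and at most one further simplex, which lies on an edge. All vertices and edges of $NA$ lie in $N(uA)$, so $\phi(Y)\subseteq N(uA)$ by Lemma~\ref{lem:action}(\ref{it:strict}). The adjoint 2-functor $\epz\circ h\phi\colon hY\to A$ therefore factors through $uA$. In other words, $\epz p$ sends thin 2-cells to identities.

It follows that $\epz p$ factors uniquely through $r$. The resulting 2-functor $\Pi NA\to A$ is natural and preserves $e$ and $\beta$. It preserves $\oplus$ by the uniqueness of factorizations through $r\otimes r$ shown in the proof of Theorem~\ref{thm:Pi}. It is a biequivalence because $r$ and $\epz p$ are.
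\end{proof}

\begin{prop}\label{prop:unit}
For $X$ in $\Alg$, the underlying simplicial sets of $X$ and $N\Pi X$ are joined by a natural zigzag of weak equivalences.
\end{prop}

\begin{proof}
The zigzag is
\[
X\longrightarrow NhX\xleftarrow{\ Np\ }NRX\xrightarrow{\ Nr\ }N\Pi X.
\]
The first map is the unit. It is a weak equivalence by Theorem~\ref{thm:nerve}(\ref{it:Kan}), since neither $X$ nor $NhX$ has homotopy above dimension 2. The other two are the nerves of the biequivalences \eqref{eq:span}, so Theorem~\ref{thm:nerve}(\ref{it:N}) applies.
\end{proof}

The equivalence does not depend on which infinite loop space machine is used.

\begin{cor}
Let $K\colon\Pic\to\Sp$ be a functor with a natural equivalence $\Omega^\infty KA\simeq NA$ in $\cS$. Then $K$ induces the equivalence of Theorem~\ref{thm:main}. In particular, this holds for the $K$-theory functor of \cite{GJO17}.
\end{cor}

\begin{proof}
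The hypothesis implies that $K$ takes biequivalences to stable equivalences. Identify $(\Alg,\weq)$ with $(\Sp,\steq)$. Proposition~\ref{prop:unit} and Lemma~\ref{lem:rigid} give $K\Pi\simeq\id$, and so $K\simeq K\Pi N\simeq N$. For the functor of \cite{GJO17}, the space $\Omega^\infty KA$ is naturally a group-completion of $NA$, and $NA$ is already grouplike.
\end{proof}

\end{document}
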